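\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\k{\kappa}
\def\o{\omega}
\def\e{\varepsilon}
\def\t{\theta}
\def\f{\varphi}
\def\s{\sigma}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}

\begin{document}

\title[The best constant in limiting embeddings]{The order of the best constant in limiting embeddings for anisotropic Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the order of the best constant in the embedding of the anisotropic Besov space $B_{p,\t_1,\dots,\t_n}^{\b_1,\dots,\b_n}(\R^n)$ into the Lorentz space $L^{q,r}$ with the limiting exponent $q$. The result covers all $n$, $1\le p<\infty$, $0<\b_j\le1$ and $0<\t_j,r\le\infty$. For $\t_j,r\ge1$ the upper and lower bounds differ by an absolute factor. This settles the case $\t_j<p$, left open by Kolyada. In that case the constant is in general not a product of powers of the numbers $1-\b_j$.

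The upper bound rests on a rearrangement estimate whose constants do not depend on the dimension.
\end{abstract}

\maketitle

\section{Introduction}

The Sobolev inequality can be recovered from its fractional version if one keeps track of the constant. Bourgain, Brezis and Mironescu \cite{BBM} proved that for $1/2\le\a<1$, $1\le p<n/\a$ and $q=np/(n-\a p)$
\begin{equation}\label{bbm}
\|f\|_q^p\le c\,\frac{1-\a}{(n-\a p)^{p-1}}\int_{\R^n}\int_{\R^n}\frac{|f(x)-f(y)|^p}{|x-y|^{n+\a p}}\,dx\,dy .
\end{equation}
Maz'ya and Shaposhnikova \cite{MS} extended this to $0<\a<1$, with an additional factor $\a$ on the right. Kolyada and Lerner \cite{KL} obtained a Lorentz norm on the left. Isotropic Besov spaces with an arbitrary second index $\t$, for which the exponent $1/\max(p,\t)$ appears, and the behaviour of the constants as $q\to\infty$, were studied in \cite{KMX}, \cite{EEK}.

In the anisotropic problem each variable $x_j$ has its own smoothness $\b_j$ and its own second index $\t_j$. Throughout the paper
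\begin{equation}\label{par}
\begin{gathered}
\b=n\Big(\sum_{j=1}^n\frac1{\b_j}\Big)^{-1},\qquad \g_j=\frac{\b}{n\b_j},\qquad \frac1\t=\sum_{j=1}^n\frac{\g_j}{\t_j},\\
\k=\frac{p\b}n,\qquad \frac1q=\frac1p-\frac\b n=\frac{1-\k}p .
\end{gathered}
\end{equation}
Note that $\sum\g_j=1$. Kolyada \cite[Theorem 1.2]{K23} proved that if $0<\b_j<1$, $\k<1$ and $\t_j\ge p$ for all $j$, then
\begin{equation}\label{kol}
\|f\|_{q,\t}\le C_0\prod_{j=1}^n\Big[(1-\b_j)^{1/\t_j}\|f\|_{b_{p,\t_j;j}^{\b_j}}\Big]^{\g_j}
\end{equation}
with $C_0\le c(n,p)\,q$ (the norms are defined in Section 2). Earlier forms of this inequality are in \cite{K06}, \cite{K07}. Without control of the constant, the embedding is known for all $\t_j\ge1$; see \cite{PL}. The behaviour of the constant when some $\t_j<p$ was stated in \cite{K23} as an open question.

We answer this question by finding the order of the best constant for all values of the parameters. The starting point is the following relative of \cite[Theorem 1.1]{K23}, with explicit constants.

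\begin{teo}\label{REARR}
Let $n\ge1$, $1\le p<\infty$ and $0<\b_j\le1$. Let $f\in L^p(\R^n)$ have bounded support. Set $t_k=e^{-pk}$ and $a_k=f^*(t_{k+1})-f^*(t_k)$, $k\in\Z$. There exist numbers $u_{j,k}>0$ and $0<w_{j,k}\le1$ such that
\begin{equation}\label{re1}
\prod_{j=1}^n\big(u_{j,k}^{\b_j}\,w_{j,k}^{-2}\big)^{\g_j}\le e^3\,t_k^{\b/n}\quad\text{for all } k,
\end{equation}
and, for all $j$ and $h>0$,
\begin{equation}\label{re2}
\Big(\sum_k t_k\big[a_kw_{j,k}\min(1,h/u_{j,k})\big]^p\Big)^{1/p}\le 6e(1+p\b_j)\,\o_j(f;h)_p .
\end{equation}
\end{teo}

To state the main theorem, we normalize the norms by
$$
|f|_{q,r}=q^{-1/r}\|f\|_{q,r},\qquad |f|_j=\big(\b_j(1-\b_j)\big)^{1/\t_j}\|f\|_{b_{p,\t_j;j}^{\b_j}} .
$$
At the endpoints we put $|f|_{\infty,r}=\|f\|_\infty$, and $|f|_j=\sup_{h>0}\o_j(f;h)_p/h$ if $\b_j=1$. For $0<s<1$ let
$$
r(s)=\begin{cases}1,&s\le\k,\\ r,&s>\k,\end{cases}\qquad
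\t_j(s)=\begin{cases}p,&s\le\b_j,\\ \t_j,&s>\b_j,\end{cases}
$$
and set
\begin{equation}\label{Phi}
\Phi=\exp\int_0^1\Big(\frac1{r(s)}-\sum_{j=1}^n\frac{\g_j}{\t_j(s)}\Big)_+\frac{ds}{1-s}\in[1,\infty].
\end{equation}

\begin{teo}\label{MAIN}
Let $n\ge1$, $1\le p<\infty$, $0<\b_j\le1$, $0<\t_j,r\le\infty$ and $p\b\le n$. Let $C\in(0,\infty]$ be the least constant such that
\begin{equation}\label{main}
|f|_{q,r}\le C\prod_{j=1}^n|f|_j^{\g_j}
\end{equation}
for all $f\in L^p(\R^n)$ with finite $|f|_1,\dots,|f|_n$. Then
\begin{equation}\label{order}
C\asymp\k^{-(1/r-1/p)_+}\,\Phi\,\prod_{j=1}^n(1+p\b_j)^{\g_j}.
\end{equation}
The constants of equivalence depend only on $\rho=\min(1,r,\t_1,\dots,\t_n)$. In particular, they are absolute if $r\ge1$ and all $\t_j\ge1$.
\end{teo}

For $\t_j=p$, $\b_j=\a$ and $r=q$ we have $\Phi=(n/(n-\a p))^{1-1/p}$, in agreement with \eqref{bbm}. In the setting of \eqref{kol} the result reads as follows (Corollary \ref{OPEN}). Suppose that the $\b_j$ stay away from $0$ and $q$ stays bounded. Number the variables so that $\b_1\le\dots\le\b_n$, and put $\b_0=0$. Then for arbitrary $\t_j$ the best constant in \eqref{kol} satisfies
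\begin{equation}\label{explicit}
C_0\asymp\prod_{i=1}^n\Big(\frac{1-\b_{i-1}}{1-\b_i}\Big)^{(\lambda_i)_+},\qquad
\lambda_i=\sum_{j=i}^n\g_j\Big(\frac1{\t_j}-\frac1p\Big).
\end{equation}
If $\t_j<p$, then $C_0\to\infty$ when $\b_j$ alone tends to $1$. However, the variables can compensate each other. For instance, if $\b_1=\dots=\b_n\to1$, then $C_0$ remains bounded if and only if the mean $\t$ is at least $p$.

The proof uses three known ideas: the truncation method of Maz'ya (see \cite{BCLS}), the entropy form of the Loomis--Whitney inequality (cf.\ Han \cite{Han}), and the balancing of estimates in different variables, as developed by Kolyada and P\'erez L\'azaro (\cite{KP}, \cite[Lemma 3]{PL}). Here the balancing is applied to localized parts of the moduli of continuity. This reduces the problem to a H\"older inequality for sequences with several block lengths, whose extremals are Cantor type sets. In Section 5 we solve the same problem for the Lorentz norms defined by iterated rearrangements.

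\section{Definitions and auxiliary propositions}

We write $x=(x_j,\widehat x_j)$, where $\widehat x_j\in\R^{n-1}$, and denote the coordinate vectors by $e_j$. Set
$$
K_j=1+p\b_j,\qquad \e_j=1-\b_j\quad(1\le j\le n),\qquad \e_0=1-\k=p/q .
$$
Until Corollary \ref{OPEN}, the letter $c$ and the sign $\asymp$ involve positive constants depending only on $\rho$. Infinite exponents are interpreted in the usual way.

\subsection{Rearrangements and Lorentz spaces}
We denote by $f^*$ the nonincreasing rearrangement of $|f|$. If $f^*(t)>0$, then
$$
|\{|f|>f^*(t)\}|\le t\le|\{|f|\ge f^*(t)\}|.
$$
The Lorentz quasinorm $\|f\|_{q,r}$ is the quasinorm of $t^{1/q}f^*(t)$ in $L^r(\R_+,dt/t)$.

\subsection{Moduli of continuity and Besov spaces}
Let
$$
I_j(f;u)=\|f(\cdot+ue_j)-f\|_p,\qquad \o_j(f;h)_p=\sup_{|u|\le h}I_j(f;u).
$$
The subadditivity of $I_j$ gives the standard inequalities
\begin{equation}\label{mod}
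\o_j(f;h)_p\le\frac3h\int_0^hI_j(f;u)\,du,\qquad
\o_j(f;h)_p\ge\frac12\min\Big(1,\frac hu\Big)\o_j(f;u)_p .
\end{equation}
For $\b_j<1$, the seminorm $\|f\|_{b_{p,\t_j;j}^{\b_j}}$ is the quasinorm of $h^{-\b_j}\o_j(f;h)_p$ in $L^{\t_j}(\R_+,dh/h)$. The Besov space consists of all $f\in L^p$ for which these $n$ seminorms are finite. We use the logarithmic variable and put
$$
W_j(s)=e^s\o_j(f;e^{-s/\b_j})_p,\qquad H_j(s)=e^s\min(1,e^{-s/\b_j})\qquad(s\in\R).
$$
Then
\begin{equation}\label{W}
|f|_j=\e_j^{1/\t_j}\|W_j\|_{L^{\t_j}(\R)}\quad(\e_j>0),\qquad |f|_j=\sup W_j\quad(\e_j=0).
\end{equation}

\subsection{Block norms of sequences}
We shall often use Young's inequality
\begin{equation}\label{young}
\|\xi*\eta\|_b\le\|\eta\|_\rho\|\xi\|_b\qquad(\rho\le b\le\infty)
\end{equation}
for sequences on $\Z$ or $\Z^n$.

Given $0<\e\le1$, let $M$ be the power of $2$ with $1/2<\e M\le1$, and let $I_l=[lM,(l+1)M)$. For a nonnegative sequence $y=(y_m)_{m\ge0}$ set
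$$
\|y\|_{a,b;\e}=\Big(\sum_{l\ge0}\|y\chi_{I_l}\|_a^b\Big)^{1/b}.
$$
For $\e=0$ put $M=\infty$ and $\|y\|_{a,b;0}=\|y\|_a$. We write $M_j$ for the value of $M$ corresponding to $\e_j$, and
$$
\|y\|_{(0)}=\|y\|_{1,r;\e_0},\qquad\|y\|_{(j)}=\|y\|_{p,\t_j;\e_j}\quad(1\le j\le n).
$$

\begin{lem}\label{SMOOTH}
Let $0<\e\le1$, $a\ge1$, $b\ge\rho$ and
$T(s)=\big(\sum_m[y_me^{-\e|s-m|/4}]^a\big)^{1/a}$. Then
$$
\e^{1/b}\big(\|T\|_{L^b(\R)}+\|T\|_{\ell^b(\Z)}\big)\le c\|y\|_{a,b;\e}.
$$
\end{lem}
\begin{proof}
If $s\in I_l$ and $m\in I_i$, then $\e|s-m|\ge(|l-i|-1)/2$. Hence
$T(s)\le c\sum_ie^{-|l-i|/8}\|y\chi_{I_i}\|_a$ on $I_l$. Now use \eqref{young} and $\e M\le1$.
\end{proof}

The next lemma is the source of the quantity $\Phi$.

\begin{lem}\label{HOLDER}
There is a number $\Phi_0\asymp\Phi$ such that
\begin{equation}\label{holder}
\Big\|\prod_{j=1}^ny_j^{\g_j}\Big\|_{(0)}\le\Phi_0\prod_{j=1}^n\|y_j\|_{(j)}^{\g_j}
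\end{equation}
for all nonnegative sequences $y_j$ with $0<\|y_j\|_{(j)}<\infty$. Moreover,
$$
\Phi_0=\sup_Z\ \|Z\|_{(0)}\prod_{j=1}^n\|Z\|_{(j)}^{-\g_j},
$$
where $Z$ runs over nonzero, nonnegative, finitely supported sequences.
\end{lem}
\begin{proof}
For $i\ge1$ set
$$
\a_{0,i}=\frac1{r(1-2^{-i})},\qquad\a_{j,i}=\frac1{\t_j(1-2^{-i})},\qquad\bar\a_i=\sum_{j=1}^n\g_j\a_{j,i},
$$
and let $\Phi_0=\prod_{i\ge1}2^{(\a_{0,i}-\bar\a_i)_+}$. Each interval $(1-2^{1-i},1-2^{-i}]$ has measure $\log2$ with respect to $ds/(1-s)$. Each of the functions $1/r(s)$, $1/\t_j(s)$ takes values in $[0,1/\rho]$ and is nonconstant on at most one of these intervals. Since $\sum\g_j=1$, we get $4^{-1/\rho}\Phi\le\Phi_0\le4^{1/\rho}\Phi$.

Let $I$ be a dyadic interval of length $2^i$ with halves $I'$, $I''$. The condition $2^i\le M_j$ is equivalent to $1-2^{-i}\le1-\e_j$. Therefore, for $0\le j\le n$,
\begin{equation}\label{tree}
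\|y\chi_I\|_{(j)}=\big\|\big(\|y\chi_{I'}\|_{(j)},\|y\chi_{I''}\|_{(j)}\big)\big\|_{1/\a_{j,i}} .
\end{equation}
For nonnegative vectors $v_j\in\R^2$, H\"older's inequality gives
$$
\Big\|\prod_jv_j^{\g_j}\Big\|_{1/\a_{0,i}}\le2^{(\a_{0,i}-\bar\a_i)_+}\Big\|\prod_jv_j^{\g_j}\Big\|_{1/\bar\a_i}
\le2^{(\a_{0,i}-\bar\a_i)_+}\prod_j\|v_j\|_{1/\a_{j,i}}^{\g_j}.
$$
By induction on $i$, \eqref{holder} holds for the restrictions of the sequences to any dyadic interval. It remains to let this interval be $[0,2^i)$, $i\to\infty$.

Conversely, let $P$ be a finite set of indices $i$ with $\a_{0,i}>\bar\a_i$. Let $Z$ be the indicator of the set of all sums $\sum_{i\in P'}2^{i-1}$, $P'\subset P$. By \eqref{tree}, $\|Z\|_{(j)}=\prod_{i\in P}2^{\a_{j,i}}$ for $0\le j\le n$. The ratio in question thus equals $\prod_{i\in P}2^{\a_{0,i}-\bar\a_i}$, and its supremum over $P$ is $\Phi_0$.
\end{proof}

\subsection{Sections and entropy}
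We need the following form of the Loomis--Whitney inequality, which is essentially Han's inequality.

\begin{lem}\label{ENT}
Let $\f$ be a bounded probability density on $\R^n$ with bounded support, and let $|\{\f>0\}|\le t$. Set
$$
\f_j(\widehat x_j)=\int_\R\f(x)\,dx_j,\qquad\ell_j=\f_j/\f .
$$
Then the functions $\log\ell_j$ are integrable with respect to $\P=\f\,dx$, and the expectations satisfy $\sum_j\E\log\ell_j\le\log t$.
\end{lem}
\begin{proof}
The functions $\f$ and $\f_j$ are bounded and have bounded supports, so $\log\f$ and $\log\f_j$ are $\P$-integrable. By Jensen's inequality, $-\E\log\f\le\log\E(1/\f)\le\log t$. This proves the lemma for $n=1$.

For $n\ge2$, Gagliardo's inequality \cite{Gag} states that
$$
\int_{\R^n}\prod_j\f_j^{1/(n-1)}\,dx\le\prod_j\Big(\int_{\R^{n-1}}\f_j\,d\widehat x_j\Big)^{1/(n-1)}=1 .
$$
Applying Jensen's inequality to $\f^{-1}\prod_j\f_j^{1/(n-1)}$, we get $\sum_j\E\log\f_j\le(n-1)\E\log\f$. Hence $\sum_j\E\log\ell_j\le-\E\log\f\le\log t$.
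\end{proof}

\section{Rearrangement estimates}

\begin{proof}[Proof of Theorem \ref{REARR}]
Passing to $|f|$ does not increase the moduli, so we assume that $f\ge0$. Set
$$
f_k=\min(f,f^*(t_{k+1}))-\min(f,f^*(t_k)).
$$
Since $\sum_k|f_k(x)-f_k(y)|\le|f(x)-f(y)|$, we have $\sum_kI_j(f_k;u)^p\le I_j(f;u)^p$. By \eqref{mod} and H\"older's inequality,
\begin{equation}\label{super}
\sum_k\o_j(f_k;h)_p^p\le3^p\o_j(f;h)_p^p .
\end{equation}

If $a_k=0$, take $u_{j,k}=t_k^{1/n}$ and $w_{j,k}=1$. Now fix $k$ with $a_k>0$. Then $|\{f_k>0\}|\le t_k$, and $f_k=a_k$ on a set of measure at least $t_{k+1}$. In particular,
\begin{equation}\label{size}
\|f_k\|_p\ge e^{-1}a_kt_k^{1/p}.
\end{equation}
Apply Lemma \ref{ENT} to $\f=g^p$, where $g=f_k/\|f_k\|_p$. Put $Y_j=-\b_j\log\ell_j$ and $\mu_j=\E Y_j$. Since $\g_j\b_j=\b/n$, we have
\begin{equation}\label{mu}
\sum_j\g_j\mu_j\ge-\frac\b n\log t_k .
\end{equation}
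For each $j$ there is $v_j\ge0$ such that the set $S_j=\{Y_j\ge\mu_j-2+v_j\}$ satisfies $\P(S_j)\ge e^{-v_j/2}$. Indeed, otherwise
$$
2\le\E(Y_j-\mu_j+2)_+=\int_0^\infty\P(Y_j\ge\mu_j-2+v)\,dv<\int_0^\infty e^{-v/2}\,dv=2 .
$$
Define
$$
u_{j,k}=\exp\big((3-\mu_j-v_j)/\b_j\big),\qquad w_{j,k}=e^{-v_j/2}.
$$
Then \eqref{re1} follows from \eqref{mu}.

Write $u=u_{j,k}$ and consider the Steklov mean $g_u(x)=u^{-1}\int_0^ug(x+ye_j)\,dy$. On $S_j$ we have $\ell_j\le ue^{-1/\b_j}$. Hence, by H\"older's inequality,
$$
g_u\le(\f_j/u)^{1/p}=(\ell_j/u)^{1/p}g\le e^{-1/(p\b_j)}g\quad\text{on }S_j .
$$
As $1-e^{-1/(p\b_j)}\ge1/K_j$, it follows that
$$
\o_j(g;u)_p\ge\|g-g_u\|_p\ge K_j^{-1}\P(S_j)^{1/p}\ge K_j^{-1}w_{j,k}.
$$
Together with \eqref{mod} and \eqref{size}, this gives
$$
t_k^{1/p}a_kw_{j,k}\min(1,h/u_{j,k})\le2eK_j\,\o_j(f_k;h)_p .
$$
Now \eqref{re2} follows from \eqref{super}.
\end{proof}

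The next lemma balances $n$ estimates of the type \eqref{re2}. From now on $\k\le1$, and
$$
D=\lfloor1/\k\rfloor,\qquad\tau_m=\k Dm\quad(m\ge0).
$$
Note that $1/2<\k D\le1$.

\begin{lem}\label{BAL}
Let $|f|_j<\infty$ for $j=1,\dots,n$. Suppose that for each $j$ we have countable families of numbers $x_{j,\nu}\ge0$, not all zero, and $s_{j,\nu}\in\R$, such that
\begin{equation}\label{hyp}
\Big(\sum_\nu\big[x_{j,\nu}H_j(s-s_{j,\nu})\big]^p\Big)^{1/p}\le A_jW_j(s),\qquad s\in\R .
\end{equation}
Set
$$
X_j(\s)=\Big(\sum_\nu\big[x_{j,\nu}e^{-|s_{j,\nu}-\s|/2}\big]^p\Big)^{1/p}.
$$
Then there exist numbers $\s_{j,m}\in\R$ and $\Lambda_m>0$ $(m\ge0)$ such that
\begin{gather}
\sum_j\g_j\s_{j,m}=\tau_m,\qquad\frac16\le\s_{j,m+1}-\s_{j,m}\le3,\label{b1}\\
e^{\tau_m-\s_{j,m}}X_j(\s_{j,m})=\Lambda_m\qquad(j=1,\dots,n),\label{b2}\\
\|\Lambda\|_{(0)}\le c\,\Phi\prod_j\big(A_j|f|_j\big)^{\g_j}.\label{b3}
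\end{gather}
\end{lem}
\begin{proof}
Fix $j$, and first let $\e_j>0$. For $i\in\Z$ set
$$
J_i=[i/\e_j,(i+1)/\e_j),\qquad\xi_i=\Big(\sum_{\nu:\,s_{j,\nu}\in J_i}x_{j,\nu}^p\Big)^{1/p}.
$$
The inequality $H_j(s)\ge e^{-2\e_j|s|}$ holds for $s\ge0$ if $\b_j\ge1/2$, and for $s\le0$ if $\b_j<1/2$. By \eqref{hyp}, $\xi_i\le e^4A_jW_j(s)$ for all $s\in J_{i+1}$ in the first case, and for all $s\in J_{i-1}$ in the second. By \eqref{W},
\begin{equation}\label{xi}
\|\xi\|_{\t_j}\le e^4A_j|f|_j .
\end{equation}
If $\e_j=0$, then $H_j(s)=1$ for $s\ge0$. Letting $s\to+\infty$ in \eqref{hyp}, we obtain
\begin{equation}\label{xi0}
\Big(\sum_\nu x_{j,\nu}^p\Big)^{1/p}\le A_j|f|_j .
\end{equation}
In both cases $X_j$ is finite and positive.

The function $\log X_j$ is Lipschitz with constant $1/2$. So $\psi_j(\s)=\s-\log X_j(\s)$ is a bijection of $\R$ with difference quotients in $[1/2,3/2]$. The functions $\psi_j^{-1}$ and $\Psi=\sum_j\g_j\psi_j^{-1}$ have difference quotients in $[2/3,2]$. Put
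$$
\s_{j,m}=\psi_j^{-1}(\Psi^{-1}(\tau_m)),\qquad\Lambda_m=\exp(\tau_m-\Psi^{-1}(\tau_m)).
$$
Then \eqref{b1} and \eqref{b2} hold. Taking the weighted geometric mean of the equalities \eqref{b2}, we get
$$
\Lambda_m=\prod_jy_{j,m}^{\g_j},\qquad\text{where }y_{j,m}=X_j(\s_{j,m}).
$$
By Lemma \ref{HOLDER}, it remains to show that $\|y_j\|_{(j)}\le cA_j|f|_j$.

The points $\s_{j,m}$ are $1/6$-separated. Hence, for any set $I$ of indices and any $s\in\R$,
\begin{equation}\label{sep}
\sum_{m\in I}e^{-p|s-\s_{j,m}|/2}\le c\max_{m\in I}e^{-p|s-\s_{j,m}|/2}.
\end{equation}
For $\e_j=0$ the required estimate follows from \eqref{sep} and \eqref{xi0}.

Let $\e_j>0$ and $I_l=[lM_j,(l+1)M_j)$. Define $i(l)$ by $\s_{j,lM_j}\in J_{i(l)}$. Since $M_j/6>1/(12\e_j)$, each value of $i(l)$ is taken at most $12$ times. Since $3M_j\le3/\e_j$, we have $|s-\s_{j,m}|\ge|i-i(l)|-4$ for $s\in J_i$ and $m\in I_l$. Thus \eqref{sep} gives
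$$
\|y_j\chi_{I_l}\|_p\le c\Big(\sum_i\xi_i^pe^{-p|i-i(l)|/2}\Big)^{1/p}\le c\sum_i\xi_ie^{-|i-i(l)|/2}.
$$
We conclude by \eqref{young} and \eqref{xi}.
\end{proof}

\section{Limiting embeddings}

In this section we prove Theorem \ref{MAIN} and derive its consequences. Let $B_m=[mD,(m+1)D)\cap\Z$. With a nonnegative sequence $z=(z_k)_{k\ge0}$ we associate the sequence
$$
Z_m=\|z\chi_{B_m}\|_p\qquad(m\ge0).
$$
If $\k>1/2$, then $D=1$ and $Z=z$. If $\k\le1/2$, then $M_0\le2$, so that $\|\cdot\|_{(0)}\asymp\|\cdot\|_r$. In both cases H\"older's inequality yields
\begin{equation}\label{zZ}
\|z\|_{(0)}\le c\,\k^{-(1/r-1/p)_+}\|Z\|_{(0)}.
\end{equation}
For a given $Z$, the reverse inequality (with another $c$) holds for a suitable $z$. Namely, take $z$ constant on each $B_m$ if $r<p$, and supported at one point of each $B_m$ if $r\ge p$.

\begin{proof}[Proof of the upper bound in \eqref{order}]
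The functions $f_R(x)=|f(x)|(1-|x|/R)_+$ increase to $|f|$ as $R\to\infty$, and
$$
\o_j(f_R;h)_p\le\o_j(f;h)_p+\|f\|_p\min(1,h/R).
$$
Hence $\limsup|f_R|_j\le|f|_j$. Also, \eqref{main} is invariant under translations and dilations. So we may assume that $f\ge0$, $f\ne0$, and that $f$ is supported in $[0,1/2]^n$. Then $f^*(t_0)=0$.

In the notation of Theorem \ref{REARR}, set $z_k=a_kt_k^{1/q}=a_ke^{-\e_0k}$ for $k\ge0$. If $q<\infty$ and $t_{k+1}<t\le t_k$, then
$$
t^{1/q}f^*(t)\le t_k^{1/q}\sum_{i=0}^ka_i=\sum_{i=0}^kz_ie^{-\e_0(k-i)}.
$$
This interval has measure $\e_0$ with respect to $dt/(qt)$. By Lemma \ref{SMOOTH},
\begin{equation}\label{lor}
|f|_{q,r}\le c\|z\|_{(0)}.
\end{equation}
For $q=\infty$ this also holds, since $\|f\|_\infty=\sum a_k$.

Put
$$
s_{j,k}=-\b_j\log u_{j,k},\qquad v_{j,k}=-2\log w_{j,k},\qquad x_{j,k}=z_ke^{-\k k+s_{j,k}-v_{j,k}/2}.
$$
Taking $h=e^{-s/\b_j}$ in \eqref{re2}, we obtain \eqref{hyp} with $A_j=6eK_j$. Inequality \eqref{re1} becomes
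\begin{equation}\label{sv}
\sum_j\g_j(s_{j,k}-v_{j,k})\ge\k k-3 .
\end{equation}

Let $\s_{j,m}$ and $\Lambda_m$ be given by Lemma \ref{BAL}. Fix $k\in B_m$, so that $0\le\k k-\tau_m<1$. Set
$$
d_j=s_{j,k}-\s_{j,m},\qquad\eta_j=e^{(d_j-v_{j,k})/2}.
$$
By \eqref{sv}, \eqref{b1} and the convexity of the exponential, $\sum_j\g_j\eta_j\ge e^{-3/2}>1/5$. Every $\eta>0$ satisfies $\eta\le1/10+100\min(\eta,\eta^3)$. Hence
$$
\sum_j\g_j\min(\eta_j,\eta_j^3)\ge10^{-3}.
$$
Considering the two signs of $d_j$ and using $v_{j,k}\ge0$, we find that
$$
e^{\tau_m-\s_{j,m}}x_{j,k}e^{-|d_j|/2}=z_ke^{\tau_m-\k k}e^{d_j-|d_j|/2-v_{j,k}/2}\ge e^{-1}z_k\min(\eta_j,\eta_j^3).
$$
Consequently,
$$
z_k\le10^3e\sum_j\g_je^{\tau_m-\s_{j,m}}x_{j,k}e^{-|s_{j,k}-\s_{j,m}|/2}\qquad(k\in B_m).
$$
Minkowski's inequality in $\ell^p(B_m)$ and \eqref{b2} give $Z_m\le10^3e\Lambda_m$. The upper bound now follows from \eqref{lor}, \eqref{zZ} and \eqref{b3}.
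\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{order}]
Let $L(x)=\sum_j\log(1+|x_j|)$. Then
$$
|\{L\le R\}|=\frac{2^n}{(n-1)!}\int_0^Re^ss^{n-1}\,ds .
$$
Put $V=|\{L\le n\}|$. We have $V\le2^ne^nn^n/n!\le(2e^2)^n$. The substitution $s=(1+p/n)s'$ shows that $|\{L\le n+p\}|\le e^{2p}V$. Define
$$
g=\min\big(1,(n+p-L)_+/p\big),\qquad g_k(x)=g(e^{\k k/\b_1}x_1,\dots,e^{\k k/\b_n}x_n).
$$
Since $\sum_j\k/\b_j=p$, the sets $\{g_k=1\}$ have measure $Vt_k$. They decrease as $k$ grows. For a nonzero, finitely supported sequence $z\ge0$ let
\begin{equation}\label{test}
f=\sum_{k\ge0}z_ke^{\e_0k}g_k .
\end{equation}

Suppose that $q<\infty$, and let $\zeta_l$ be the sum of $z_k$ over $lM_0\le k<(l+1)M_0$. Then
\begin{equation}\label{plateau}
f\ge e^{\e_0lM_0}\zeta_l\quad\text{on the set }\{g_{(l+1)M_0}=1\}.
\end{equation}
Hence $t^{1/q}f^*(t)\ge e^{-2}V^{1/q}\zeta_l$ for $Vt_{(l+2)M_0}<t<Vt_{(l+1)M_0}$. These intervals are disjoint, and each has measure $\e_0M_0>1/2$ with respect to $dt/(qt)$. Therefore
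\begin{equation}\label{low1}
|f|_{q,r}\ge cV^{1/q}\|z\|_{(0)}.
\end{equation}
For $q=\infty$ this also holds, since $f(0)=\sum z_k$.

Next we estimate the moduli. Let $\psi(h)=\min(1,p^{-1}\log(1+h))$. For $|u|\le h$,
$$
|f(x+ue_j)-f(x)|\le\sum_kb_k\chi_{E_k}(x),\qquad b_k=z_ke^{\e_0k}\psi(he^{\k k/\b_j}),
$$
where $E_k$ are sets with $|E_k|\le2e^{2p}Vt_k$. At each point consider the largest $k$ with $b_k\chi_{E_k}(x)>0$. This gives
$$
\Big\|\sum_kb_k\chi_{E_k}\Big\|_p^p\le\sum_k|E_k|\Big(\sum_{i\le k}b_i\Big)^p
\le2e^{2p}V\sum_k\Big(\sum_{i\le k}e^{i-k}\,b_ie^{-i}\Big)^p .
$$
By Young's inequality, $\o_j(f;h)_p\le cV^{1/p}\big(\sum_k(b_ke^{-k})^p\big)^{1/p}$. In other words,
$$
W_j(s)\le cV^{1/p}\Big(\sum_k\big[z_k\Gamma(s-\k k)\big]^p\Big)^{1/p},\qquad\Gamma(s)=e^s\psi(e^{-s/\b_j}).
$$
For $s\le0$ we have
$$
\psi(e^{-s/\b_j})\le\min\Big(1,\frac{1+|s|}{p\b_j}\Big)\le\frac{2(1+|s|)}{K_j}.
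$$
For $s\ge0$ we have $\Gamma(s)\le p^{-1}e^{-\e_js}$. Thus $\Gamma(s)\le4K_j^{-1}e^{-\e_j|s|/2}$ for all $s$. Grouping the indices $k$ into the blocks $B_m$, we obtain
$$
W_j(\k Ds)\le cV^{1/p}K_j^{-1}\Big(\sum_m\big[Z_me^{-\e_j|s-m|/4}\big]^p\Big)^{1/p}.
$$
By \eqref{W} and Lemma \ref{SMOOTH} (or directly, if $\e_j=0$),
\begin{equation}\label{low2}
|f|_j\le cV^{1/p}K_j^{-1}\|Z\|_{(j)}.
\end{equation}

Note that $V^{1/p-1/q}=V^{\b/n}\le2e^2$. Given a nonzero, finitely supported $Z\ge0$, choose $z$ for which \eqref{zZ} is reversed. Then \eqref{low1} and \eqref{low2} imply that
$$
C\ge c\,\k^{-(1/r-1/p)_+}\prod_jK_j^{\g_j}\cdot\|Z\|_{(0)}\prod_j\|Z\|_{(j)}^{-\g_j}.
$$
It remains to take the supremum over $Z$ and apply Lemma \ref{HOLDER}.
\end{proof}

We now return to inequality \eqref{kol}.

\begin{cor}\label{OPEN}
Let $0<\delta\le\b_1\le\dots\le\b_n<1$, $\k<1$, $q\le1/\delta$ and $\delta\le\t_j\le\infty$. Then the least constant $C_0$ in \eqref{kol} satisfies \eqref{explicit}, with constants of equivalence depending only on $n$ and $\delta$.
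\end{cor}
\begin{proof}
Take $r=\t$. We have $p\le1/\delta$ and $\delta/n\le\k\le1-\delta$, so $C_0\asymp\Phi$ by Theorem \ref{MAIN}. Replacing $r(s)$ by $\t$ on $(0,\k]$ changes $\log\Phi$ by a bounded amount. After this replacement, the expression in brackets in \eqref{Phi} equals $\lambda_i$ on $(\b_{i-1},\b_i]$ and vanishes on $(\b_n,1)$.
\end{proof}

For example, let $n=2$, $p=3/2$, $\t_1=1$, $\t_2=\infty$ and $1/2\le\b_1,\b_2<1$. Then $q\le6$ and $1/3\le\g_1\le2/3$, and we get
$$
C_0\asymp\max\Big(1,\frac{1-\b_2}{1-\b_1}\Big)^{\g_1/3}.
$$
So \eqref{kol} holds with a bounded constant throughout the region $\b_1\le\b_2$, although $\t_1<p$. No product of powers of $1-\b_1$ and $1-\b_2$ with exponents depending continuously on $(\b_1,\b_2)\in[1/2,1]^2$ has this order.

If an upper bound of product form is preferred, the following one is available. For $\t_j\ge p$ it improves \eqref{kol} by the factor $\prod\b_j^{\g_j/\t_j}$.

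\begin{cor}
Let $0<\b_j<1$, $\k<1$ and $1\le\t_j\le\infty$. Then
$$
\|f\|_{q,\t}\le c(n,p)\,q\prod_{j=1}^n\Big[\big(\b_j(1-\b_j)\big)^{1/\max(p,\t_j)}\|f\|_{b_{p,\t_j;j}^{\b_j}}\Big]^{\g_j}.
$$
\end{cor}
\begin{proof}
Let $r=\t$ and $\delta_j=(1/\t_j-1/p)_+$. The expression in brackets in \eqref{Phi} equals
$(1/r(s)-1/\t)+\sum_j\g_j(1/\t_j-1/\t_j(s))$. Therefore
$$
\Phi\le(q/p)^{1-1/\t}\prod_j(1-\b_j)^{-\g_j\delta_j}.
$$
Also, $\k=p\g_j\b_j$ for each $j$, and $\prod\g_j^{-\g_j}\le n$. Hence
$\k^{-(1/\t-1/p)_+}\le n\prod_j\b_j^{-\g_j\delta_j}$. Now apply Theorem \ref{MAIN}.
\end{proof}

Theorem \ref{MAIN} covers Lipschitz spaces without a passage to the limit. Let $q<\infty$ and $\t_j=\infty$ for all $j$, and suppose that exactly $N$ of the numbers $\b_j$ equal $1$. Then $\Phi<\infty$ if and only if $1/r\le N\b/(np)$. This is the known embedding discussed in \cite[Section 4]{K23} and \cite{K07}, now with the order of its best constant.

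\section{Appendix}

Let $n\ge2$. Denote by $\mathcal Rf$ the function on $\R^n_+$ obtained by rearranging $|f|$ in nonincreasing order with respect to each variable in turn, in any fixed order of the variables. Put $\pi(x)=x_1\cdots x_n$, and let $\|f\|_{q,r;\mathcal R}$ be the quasinorm of $\pi^{1/q}\mathcal Rf$ in $L^r(\R^n_+,dx/\pi(x))$. For $r\le q$ it is stronger than $\|f\|_{q,r}$. When all $\t_j\ge p$, an analogue of \eqref{kol} for this quasinorm was given in \cite{K07} and \cite[Theorem 5.1]{K23}. Here too we find the order of the best constant in the whole range. In this section the constants depend on $n$, $p$ and $\rho$.

\begin{teo}\label{ITER}
Under the conditions of Theorem \ref{MAIN}, let $n\ge2$ and $\k<1$. The least constant in the inequality
$$
q^{-n/r}\|f\|_{q,r;\mathcal R}\le C_{\mathcal R}\prod_{j=1}^n|f|_j^{\g_j}
$$
satisfies $C_{\mathcal R}\asymp\k^{-n(1/r-1/p)_+}\Phi$.
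\end{teo}

The function $F=\mathcal Rf$ is nonincreasing in each variable. We use two facts from \cite[Lemmas 2.2 and 5.3]{K23}, in which the moduli of $F$ are taken over $\R^n_+$. First, $\o_j(F;h)_p\le3^n\o_j(f;h)_p$. Second, for $\mu>1$,
$$
\Big(\int_{\{x_j>h\}}x_j^{-p}\big[F(x)-F(\mu x_j,\widehat x_j)\big]^p\,dx\Big)^{1/p}\le4\mu\,\frac{\o_j(F;h)_p}h .
$$
We take $\mu=e$. For $x_j\le h$ we have $F(ex_j,\widehat x_j)\ge F(x+2he_j)$. Altogether,
\begin{equation}\label{iter}
\int_{\R^n_+}\min(1,h/x_j)^p\big[F(x)-F(ex_j,\widehat x_j)\big]^p\,dx\le c\,\o_j(f;h)_p^p .
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem \ref{ITER}]
As before, we may assume that $f\ne0$ is supported in $[0,1/2]^n$. For $\nu\in\Z^n$ let $|\nu|=\sum\nu_j$, and let $F_\nu$ be the mean of $F$ over $Q_\nu=\prod_j(e^{-\nu_j},e^{1-\nu_j}]$. Then $F_\nu=0$ outside $\N^n=\{1,2,\dots\}^n$. Since $F\le F_{\nu+(1,\dots,1)}$ on $Q_\nu$, we have
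$$
\|f\|_{q,r;\mathcal R}\le c\|U\|_r,\qquad U_\nu=e^{-|\nu|/q}F_\nu .
$$
The difference $\Delta_j(\nu)=F_\nu-F_{\nu-e_j}$ is the mean of $F(x)-F(ex_j,\widehat x_j)$ over $Q_\nu$. By \eqref{iter} and H\"older's inequality, condition \eqref{hyp} holds with $A_j=c$ and
$$
s_{j,\nu}=\b_j\nu_j,\qquad x_{j,\nu}=e^{\b_j\nu_j-|\nu|/p}\Delta_j(\nu)\qquad(\nu\in\N^n).
$$
Let $\s_{j,m}$ and $\Lambda_m$ be given by Lemma \ref{BAL}. In view of \eqref{b3}, it is enough to prove that
\begin{equation}\label{goal}
q^{-n/r}\|U\|_r\le c\,\k^{-n(1/r-1/p)_+}\|\Lambda\|_{(0)}.
\end{equation}

Let $\Omega_m$ be the set of $\nu\in\N^n$ with $\lfloor|\nu|/(pD)\rfloor=m$. For $\nu\in\Omega_m$ put $d_j(\nu)=\b_j\nu_j-\s_{j,m}$. Then
$$
\sum_j\g_jd_j(\nu)=\k|\nu|/p-\tau_m\in[0,1).
$$
So $d(\nu)=\max_jd_j(\nu)$ is nonnegative. If $d(\nu)\le l$, then $|d_j(\nu)|\le l/\g_j$ for all $j$. Hence
\begin{equation}\label{count}
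\begin{gathered}
\text{on }\{\nu\in\Omega_m:d(\nu)\le l\}\text{ each coordinate }\nu_j\\
\text{ranges in an interval of length }2lp/\k .
\end{gathered}
\end{equation}

Choose $j=j(\nu)$ with $d_j(\nu)=d(\nu)$, and set $P\nu=\nu-e_j$ and $G_\nu=e^{-|\nu|/q}\Delta_j(\nu)$. Outside $\N^n$ put $G_\nu=0$. For $\nu\in\Omega_m$ and $j=j(\nu)$,
$$
G_\nu=x_{j,\nu}e^{\k|\nu|/p-\b_j\nu_j}\le e^{1+\tau_m-\s_{j,m}}x_{j,\nu}e^{-d(\nu)}.
$$
By \eqref{b2},
\begin{equation}\label{G}
\sum_{\nu\in\Omega_m}\big(e^{d(\nu)/2}G_\nu\big)^p\le ne^p\Lambda_m^p .
\end{equation}
Following the path $\nu,P\nu,P^2\nu,\dots$ until it leaves $\N^n$, we obtain
\begin{equation}\label{path}
U_\nu=\sum_{i\ge0}e^{-i/q}G_{P^i\nu}.
\end{equation}

Let $\k\le1/2$. Then $q\le2p$, so $U_\nu\le\sum_{\nu'\ge0}e^{-|\nu'|/(2p)}G_{\nu-\nu'}$, and $\|U\|_r\le c\|G\|_r$ by \eqref{young}. By \eqref{count}, \eqref{G} and H\"older's inequality, for $l\ge1$ the $\ell^r$ quasinorm of $G$ on $\{\nu\in\Omega_m:l-1\le d(\nu)<l\}$ is at most
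$$
c\,(l/\k)^{n(1/r-1/p)_+}e^{-l/2}\Lambda_m .
$$
Summation over $l$ and $m$ gives \eqref{goal}.

Let $\k>1/2$, so that $D=1$. Since $\s_{j,m}$ increases with $m$, we have $d(P^i\nu)\ge d(\nu)-i$. Hence
$$
\frac i{2q}+\frac{d(P^i\nu)}2\ge\frac{d(\nu)}{2q}.
$$
If $\nu\in\Omega_m$, then $P^i\nu\in\Omega_{m'}$ for at most $p+1$ values of $i$, and these values satisfy $i\ge p(m-m'-1)$. So \eqref{G} and \eqref{path} give
$$
U_\nu\le ce^{-d(\nu)/(2q)}T(m),\qquad T(m)=\sum_{m'}\Lambda_{m'}e^{-\e_0|m-m'|/4}.
$$
On $\Omega_m$ the sum $|\nu|$ takes at most $p+1$ values. By \eqref{count}, for $l\ge1$ there are at most $cl^{n-1}$ points $\nu\in\Omega_m$ with $d(\nu)\le l$. It follows that $\|U\chi_{\Omega_m}\|_r\le cq^{(n-1)/r}T(m)$. Lemma \ref{SMOOTH} now yields \eqref{goal}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{ITER}]
Let $Z\ge0$ be nonzero and finitely supported.

First suppose that $r\ge p$ or $\k>1/2$. Choose $z$ for which \eqref{zZ} is reversed, and take the function \eqref{test}. Note that $g=1$ on $[-1,1]^n$. By \eqref{plateau}, with $k=(l+1)M_0$, we have $\pi^{1/q}\mathcal Rf\ge e^{-2}\zeta_l$ on the set
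$$
\{x\in\R^n_+:\ x_j<e^{-\k k/\b_j}\text{ for all }j,\ \ \pi(x)>t_{k+M_0}\}.
$$
For different $l$ these sets are disjoint, as the values of $\pi$ show. Each has measure $(pM_0)^n/n!\ge cq^n$ with respect to $dx/\pi(x)$. Thus $q^{-n/r}\|f\|_{q,r;\mathcal R}\ge c\|Z\|_{(0)}$. By \eqref{low2} and Lemma \ref{HOLDER}, $C_{\mathcal R}\ge c\Phi$, as required.

Now let $r<p$ and $\k\le1/2$. Set
$$
g(x)=\prod_j(1+|x_j|)^{-(1+\k)/p},\qquad
f(x)=\max_mZ_me^{m\e_0/\k}g(e^{m/\b_1}x_1,\dots,e^{m/\b_n}x_n).
$$
We have $\|g\|_p=(2/\k)^{n/p}$ and $|\partial g/\partial x_j|\le2g$. So $\o_j(g;h)_p\le2\|g\|_p\min(1,h)$. The $m$-th function under the maximum has $L^p$ norm $Z_me^{-m}\|g\|_p$. Therefore
$$
W_j(s)\le2\|g\|_p\Big(\sum_m\big[Z_mH_j(s-m)\big]^p\Big)^{1/p}.
$$
Since $H_j(s)\le e^{-\e_j|s|}$, Lemma \ref{SMOOTH} gives $|f|_j\le c\k^{-n/p}\|Z\|_{(j)}$; for $\e_j=0$ this is immediate.

On the other hand, $\mathcal Rf(x)=f(x/2)\ge f(x)$ on $\R^n_+$. Consider the boxes
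$$
\{x:\ 1\le y_j<e^{p/(n\k)}\text{ for all }j\},\qquad y_j=e^{m/\b_j}x_j .
$$
They are disjoint, again by the values of $\pi$, and each has measure $(p/(n\k))^n$ with respect to $dx/\pi(x)$. On the $m$-th box,
$$
\pi(x)^{1/q}f(x)\ge Z_m\pi(y)^{1/q}g(y)\ge4^{-n}Z_m\pi(y)^{-2\k/p}\ge4^{-n}e^{-2}Z_m .
$$
Hence $\|f\|_{q,r;\mathcal R}\ge c\k^{-n/r}\|Z\|_r\ge c\k^{-n/r}\|Z\|_{(0)}$. Since $q\le2p$, Lemma \ref{HOLDER} gives $C_{\mathcal R}\ge c\k^{-n(1/r-1/p)}\Phi$.
\end{proof}

\end{document}
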